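# Wide fractional Shapiro steps of every order in a cavity-coupled Josephson ring condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapiro steps tie a voltage or a chemical potential difference to a frequency, and their value as a standard depends on the range of bias they cover. Integer steps were recently seen in ultracold gases, and half-integer steps have been predicted for a two-barrier ring condensate read out by an optical cavity. We determine analytically how wide the step at any fraction $p/q$ can be made, within the resistively and capacitively shunted junction model of the ring. With two overdamped barriers, no waveform gives a width above $2\pi^2/q^2$ critical currents. The exponent is optimal: we construct waveforms that reach order $q^{-2-\epsilon}$ for any $\epsilon>0$, in place of the known $q^{-3}$. A third barrier removes the decay. For any screening and capacitance, every fraction then has a waveform whose step width is bounded below independently of $p$ and $q$. In an overdamped ring with weak screening this width approaches one critical current, half the ceiling for integer steps. Weak cavity backaction leaves the step heights exactly unchanged. The results bear on atomtronic metrology and on frequency division in Josephson circuits.

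---

*Introduction:* A Josephson junction driven at frequency $\omega$ can lock to the drive, so that its mean voltage stays constant over an interval of bias [1]. These Shapiro steps were predicted for atomic junctions [2] and then observed in Bose and Fermi gases [3]. Recent theory extends them to fermionic rings and potential-biased junctions [4]. Pradhan, Kanamoto, Bhattacharya and Mishra [5] proposed detecting them nondestructively in an atomtronic quantum interference device (AQUID) inside a cavity, and later added gain and loss [6]. Their simulations show half-integer steps at half a flux quantum, as in superconducting interferometers [7]. They suggest that asymmetric barriers or higher drive harmonics should readily give other fractions.

Whether the step at $\Delta\mu=(p/q)\hbar\omega$ is useful depends on its width. An overdamped sinusoidal junction has only integer steps, whatever the waveform [8]. Nonsinusoidal junctions can have all fractional steps [9,10], but these narrow quickly. For two Josephson harmonics, Tsarev and Fominov find perturbatively that the widest series, $1/q$, decays as $q^{-3}$ [10], the familiar law for circle maps [11]. Shaped drives widen integer steps [12], and subharmonic locking has been optimized for weak forcing [13]. Fractional steps also occur in frustrated arrays, multiterminal junctions and driven colloids [14]. To our knowledge, the best possible dependence on $q$ is unknown for the AQUID, and no fixed Josephson circuit has been shown to avoid the decay.

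In this Letter we find the optimal exponent for two overdamped barriers and show that three barriers give every fraction a width independent of $q$. The proofs are in the supplementary material (SM).

*Physical configuration:* An annular condensate is cut by $M=2$ or $3$ movable optical barriers. Rings with more barriers than this have been realized [15]. A steady relative drift of the barriers supplies the dc bias. On top of this drift, each barrier follows its own periodic motion, which modulates both the bias and the rotation.

For $M=3$, barriers 2 and 3 share the same drift, so the segment between them receives no dc bias. In both cases $\Delta\mu$ is the chemical potential difference across barrier 1, between the two biased reservoirs. A cavity mode carrying an angular lattice probes the ring [5,16].

*Theoretical Model:* We use the resistively and capacitively shunted junction (RCSJ) equations

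$$
\mathcal D\varphi_j+\sin\varphi_j=b_j\delta+u_j(t)-\kappa\sum_{k=1}^M\varphi_k,\qquad \mathcal D=\beta_c\frac{d^2}{dt^2}+\frac d{dt}. \tag{1}
$$

Here $\varphi_j$ is the phase drop across barrier $j$, with all drops counted in the same sense. Currents are in units of the critical current of one barrier. The dc bias is $\delta$, with $b=(1,-1)$ or $b=(1,-1,-1)$. The barrier velocities give smooth waveforms $u_j$ of period $T=2\pi/\omega$. They have a common mean, which represents the rotation.

For $M=2$, Eq. (1) is the circuit model of Ref. [5], with quality factor $Q=\sqrt{\beta_c}$ and screening parameter $\beta=1/\pi\kappa$. We keep the standard linear screening current, without the nearest-integer reduction used there. Throughout, $0<\kappa<\infty$.

For coprime $p$ and $q\ge1$, a $p/q$ step is an interval of $\delta$ on which Eq. (1), with a fixed waveform, has an exponentially stable solution obeying

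$$
\varphi_j(t+qT)=\varphi_j(t)+2\pi n_j,\qquad n_j\in\mathbb Z,\quad n_1=p. \tag{2}
$$

The mean chemical potential difference is then $(p/q)\hbar\omega$. We write $W_M(p/q)$ for the supremum of the step width over all periods and waveforms.

*Bounding the steps of two barriers:* Our first result limits every drive, of any amplitude, frequency or harmonic content.

**Theorem 1.** For $\beta_c=0$,

$$
W_2(p/q)\le\frac{\pi^2}{2q^2}\Big[1+\min\Big(1,\frac1{2\kappa}\Big)\Big]^2\le\frac{2\pi^2}{q^2}. \tag{3}
$$

The overdamped ring preserves the order of its trajectories. The $q$ time-shifted copies of an ordered locked solution are therefore stacked with mean spacing $2\pi/q$. An extra bias can be resisted only by the curvature of the current-phase relation across one such gap, which is of order $q^{-2}$. The same law holds for unequal and nonsinusoidal junctions (SM 1). Thus neither asymmetry nor higher harmonics can keep high-order steps wide in this regime.

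*Reaching the optimal exponent:* Screening lets the barrier motion program the return map of the phase. We show that any orientation-preserving circle diffeomorphism can be approximated in this way (SM 2). The $q^{-3}$ law arises from slow passage through a quadratic bottleneck of this map. Programming a bottleneck of order $2n$ gives $q^{-2-1/(2n-1)}$ instead (SM 3).

**Theorem 2.** For every $\kappa>0$, $\beta_c\ge0$ and $\epsilon>0$, there is $c>0$ such that

$$
W_2(p/q)\ge c\,q^{-2-\epsilon}\quad\text{for all }p/q. \tag{4}
$$

A single waveform achieves this for all steps $1/q$ with $q$ sufficiently large.

The overdamped AQUID therefore has $W_2(p/q)=q^{-2+o(1)}$.

*Widening the steps with a third barrier:* With three barriers the ordering constraint is absent. The phase of the unbiased segment can store one of $q$ values and advance to the next value in each period. A fixed three-stage pulse then makes barrier 1 slip for exactly $p$ of the stored values. The bias range of this pulse does not depend on $q$, which leads to our main result (SM 4).

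**Theorem 3.** For every $\eta\in(0,1)$ there is $\varepsilon>0$, depending only on $\eta$, such that for all $\kappa>0$, $\beta_c\ge0$ and all fractions $p/q$,

$$
(1-\eta)\min\{1,\ \varepsilon\kappa,\ \varepsilon/\beta_c\}\ \le\ W_3(p/q)\ \le\ 2. \tag{5}
$$

The waveform depends on $p/q$, while the ring stays the same. For small $\beta$ and $\beta_c$, every fractional step can be made nearly half as wide as the ceiling for an integer step. The gain is already strict at $q=3$. At $\beta_c=0$ and $\beta\to0$, two barriers cannot exceed $\pi^2/18\approx0.55$, whereas three come arbitrarily close to $1$.

*Detecting the steps:* In the circuit description, the mean cavity field obeys

$$
\dot\alpha=\big[i\Delta_c-iO-\gamma_0/2\big]\alpha+E . \tag{6}
$$

Here $\Delta_c$ is the detuning, $\gamma_0>0$ the linewidth and $E$ the pump. The dispersive shift $O$ depends on the junction state and on time. Backaction adds to Eq. (1) currents that vanish at $\alpha=0$. We assume only that these couplings are smooth and share the periodicities of Eq. (1).

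Put $\alpha=E\tilde\alpha$. At $E=0$ the junctions are unperturbed, and $\tilde\alpha$ relaxes at rate $\gamma_0/2$ to a unique solution of period $qT$. All Floquet multipliers of the joint solution lie inside the unit circle. By the implicit function theorem, this solution persists for small $E$, uniformly on the closed bias intervals constructed for Theorems 2 and 3.

The integers $n_j$ cannot change under this continuation, so weak backaction causes no shift of $\Delta\mu$. The same argument covers small mismatches of the barriers. The transmitted field is a comb at multiples of $\omega/q$. Since Eq. (6) determines $O(t)$ from $\alpha(t)$, the field has minimal period $qT$ whenever $O(t)$ does.

*Conclusion:* We have extended the half-integer steps of the cavity-coupled AQUID to every fraction and bounded their optimal widths. These scale as $q^{-2+o(1)}$ with two overdamped barriers and do not decay with three.

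These statements concern the noiseless circuit model, and the stability they assert is local. The waveforms come from limiting procedures, and we have not bounded their period, their peak velocity or their tolerance to imperfections as $q$ grows. Those quantities matter in a condensate, where barrier travel is finite and fast motion excites sound. The parameters fitted in Ref. [5] correspond to $Q\approx4$, which is covered by Theorems 2 and 3 but not by Theorem 1. Whether capacitance allows two barriers to beat $q^{-2}$ remains open.

---

# Supplementary material

## SM 1. Upper bound for two overdamped barriers

With $\Phi_1=\varphi_1$ and $\Phi_2=-\varphi_2$, Eq. (1) at $\beta_c=0$ is a special case of

$$
g_j\dot\Phi_j=\delta-F_j(\Phi_j,t)+\kappa(\Phi_k-\Phi_j),\qquad \{j,k\}=\{1,2\}. \tag{SM1}
$$

Here $g_j>0$. The smooth functions $F_j$ have period $2\pi$ in $\Phi$ and period $T$ in $t$, and $|\partial_\Phi^2F_j|\le K_j$. Suppose that at both biases $\delta$ and $\delta+\Delta$, with $\Delta>0$, some solution has mean velocity $p\omega/q$. We prove

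$$
\Delta\le\frac{2\pi^2}{q^2}\,g\,K,\qquad g=\max_j g_j,\quad K=\max_j\frac{K_j}{g_j}. \tag{SM2}
$$

The use of ordered solutions follows the theory of driven Frenkel–Kontorova chains [17]. A related $q^{-2}$ bound, with a map-dependent constant, is known for complex analogues of the steps of a circle map [18].

### A. Ordered locked solutions

Since $\kappa>0$, the flow preserves componentwise order and increases with $\delta$. Distinct ordered solutions become strictly ordered in both components. The period map $P$ commutes with translation by $e=(2\pi,2\pi)$.

The difference $\Phi_1-\Phi_2$ is linearly damped with bounded forcing, so every wide enough strip $|\Phi_1-\Phi_2|\le L$ is forward invariant. Any point of the strip lies between two translates of any other, by $le$ and $(l+l_0)e$, with $l_0$ fixed. Displacements after $k$ periods therefore agree across the strip up to a constant independent of $k$. Averaging over consecutive blocks of $k$ periods along the given solution yields

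$$
P^k(z)=z+(kp/q)\,e+O(1). \tag{SM3}
$$

Consider sequences $U_n\in\mathbb R^2$ with $U_n\le U_{n+1}$ and $U_{n+q}=U_n+e$. The map $(\mathcal TU)_n=P(U_{n-p})$ acts on them continuously and preserves order. Its orbits are bounded, by Eq. (SM3).

The componentwise limit superior $U^*$ of an orbit satisfies $\mathcal TU^*\ge U^*$. To see this, use $\mathcal T\sup_{k\ge m}\mathcal T^kU\ge\sup_{k\ge m+1}\mathcal T^kU$ and let $m\to\infty$. Hence $\mathcal T^kU^*$ increases to a fixed point. The solutions $X_n(t)$ starting from this fixed point obey

$$
X_n\le X_{n+1},\qquad X_{n+q}=X_n+e,\qquad X_n(t+T)=X_{n+p}(t). \tag{SM4}
$$

If two neighbors coincided, all would coincide, because $p$ and $q$ are coprime. That contradicts $X_{n+q}=X_n+e$, so each gap $s=X_{n+1}-X_n$ has strictly positive components. Its $q$ shifts by multiples of $T$ sum to $e$. Thus $\langle s_1\rangle=\langle s_2\rangle=2\pi/q$, where brackets denote the average over $qT$.

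### B. Motion across one gap

Let $X_n$ be this family at bias $\delta$. Let $Y$ be one member of the corresponding family at $\delta+\Delta$. Choose the largest $n$ with $X_n(0)\le Y(0)$, and put

$$
X=X_n,\qquad s=X_{n+1}-X_n,\qquad \ell=Y-X,\qquad r(t)=\min_j \ell_j/s_j .
$$

The function $r$ is Lipschitz and has period $qT$. Comparison gives $r\ge0$. Also $r<1$, since otherwise $Y\ge X_{n+1}$ at all later times, and by periodicity at $t=0$.

For almost every $t$, $\dot r$ is the derivative of a minimizing ratio. With $j$ the minimizing index,

$$
g_js_j\dot r=\Delta-\big[F_j(X_j+rs_j)-(1-r)F_j(X_j)-rF_j(X_j+s_j)\big]+\kappa(\ell_k-rs_k),
$$

where $X_j$ now denotes a component of $X$. The bracket is a linear interpolation error, at most $K_js_j^2/8$. The last term is nonnegative. With $\bar s=\max_js_j$ we obtain

$$
\dot r\ge\frac{\Delta}{g\bar s}-\frac{K\bar s}{8}.
$$

Averaging and using $\langle1/\bar s\rangle\ge1/\langle\bar s\rangle$ gives $\Delta\le gK\langle\bar s\rangle^2/8$. Since $\langle\bar s\rangle\le4\pi/q$, Eq. (SM2) follows.

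For identical sinusoidal junctions, $g=K=1$ and

$$
\frac d{dt}|s_1-s_2|\le-2\kappa|s_1-s_2|+s_1+s_2 .
$$

Averaging gives $\langle\bar s\rangle\le(2\pi/q)(1+1/2\kappa)$. This proves Theorem 1. ∎

## SM 2. Programming the phase of a barrier pair

### A. Effective junction amplitudes

For smooth periodic $a_j$, take $u_j=\mathcal Da_j+\kappa\sum_ka_k$. These waveforms have a common mean. The variables $x_j=\varphi_j-a_j$ obey

$$
\mathcal Dx_j=b_j\delta-\kappa S-\operatorname{Im}\big(c_je^{ix_j}\big),\qquad S=\sum_kx_k, \tag{SM5}
$$

with $c_j=e^{ia_j}$.

We may also use piecewise smooth controls $c_j=\rho_je^{i\psi_j}$ with $-0.4\le\rho_j\le1$. To realize them, set $a_j=\psi_j+R_j\sin N\omega t$, where the Bessel function satisfies $J_0(R_j)=\rho_j$. Smooth all jumps, including the one at the end of the period, over a vanishing time.

As $N\to\infty$, $\int_0^t(e^{ia_j}-c_j)\,dt'\to0$ uniformly. Integration by parts and Gronwall's inequality apply to Eq. (SM5) and its variational equations. They show that the period map converges on compact sets, with all derivatives in the state and in $\delta$. We always take this limit last.

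Write the last two phases as $\sigma\pm y$, and give them the controls $fe^{i(\gamma\pm\nu)}$. Then

$$
\begin{aligned}
\mathcal D\sigma&=-\delta_\sigma-\kappa S-f\sin(\sigma+\gamma)\cos(y+\nu),\\
\mathcal Dy&=\delta_y-f\cos(\sigma+\gamma)\sin(y+\nu).
\end{aligned}\tag{SM6}
$$

We treat two settings together, each with a parameter $\lambda$ in a compact set $\Lambda$.

- **Two barriers.** Here $(\delta_\sigma,\delta_y)=(0,\delta)$ and $S=2\sigma$. We set $\delta=0$ in this section. With $f=0$, $\sigma$ relaxes to $\sigma_*=0$. The control may depend continuously on the design parameter $\lambda$.
- **Three barriers.** Here $(\delta_\sigma,\delta_y)=(\delta,0)$ and $S=x_1+2\sigma$. We take $\kappa\ge1$ and $\lambda=\delta\in[-\delta_0,\delta_0]$, with $\delta_0<1/2$. The control must not depend on $\lambda$. With $f=0$ and $c_1=1$, the pair $(x_1,\sigma)$ has the exponentially stable equilibrium

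$$
x_*=\arcsin2\delta,\qquad \sigma_*=-\tfrac12(x_*+\delta/\kappa). \tag{SM7}
$$

We call the application of these constant controls a *wait*. During a wait, $\theta=y+\beta_c\dot y$ is conserved and the other variables relax exponentially. The rest states thus form a circle labeled by $\theta$. Near this circle, the flow of a long wait converges with all derivatives to the projection onto it.

A *train* is a finite sequence of weak pulses of $f$ separated by waits. Starting from rest, it defines a map from the initial to the final value of $\theta$.

### B. Approximation of circle maps

**Lemma.** Let $G_\lambda$ be smooth increasing diffeomorphisms with $G_\lambda(\theta+2\pi)=G_\lambda(\theta)+2\pi$, continuous in $\lambda$ in every $C^k$ norm. In either setting, and for each $k$, maps of trains approximate $G_\lambda$ in $C^k$, uniformly in $\lambda$.

The proof uses the generation of circle flows by two harmonics [9,19] and the polynomial method of ensemble control [20].

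*Proof.* Let $\mathcal G$ be the closure of the maps of trains. Inserting long waits shows that $\mathcal G$ is closed under composition. Call a vector field $v_\lambda(\theta)$ *available* if its flow lies in $\mathcal G$ for all real times.

If $\mathcal G$ contains maps $\theta\pm\epsilon^mv+O(\epsilon^{m+1})$ for all small $\epsilon$, then $v$ is available. Indeed, compose $N$ of them with $\epsilon=(|t|/N)^{1/m}$ and let $N\to\infty$. Applying this criterion to products and commutators of flows shows that the available fields form a closed Lie algebra.

*First harmonic.* Since $\dot\theta=\mathcal Dy$, a pulse $\epsilon f(t)$ gives

$$
\theta\mapsto\theta-\epsilon\cos(\sigma_*+\gamma)\sin(\theta+\nu)\int f\,dt+O(\epsilon^2).
$$

Varying $\gamma$ and $\nu$ puts $e^{\pm i\sigma_*}e^{\pm i\theta}$, with independent signs, in the complexified algebra. For coefficients $A(\lambda)$ and $B(\lambda)$, the bracket is

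$$
[Ae^{im\theta},Be^{in\theta}]=i(n-m)AB\,e^{i(m+n)\theta}. \tag{SM8}
$$

For three barriers, repeated brackets give every odd power of $e^{i\sigma_*}$ as a coefficient of $e^{\pm i\theta}$. By Eq. (SM7), $\sigma_*$ is strictly monotone in $\delta$ and $|2\sigma_*|<\pi$. Hence $e^{2i\sigma_*}$ separates the points of $\Lambda$. By the Stone–Weierstrass theorem, the odd powers span a dense subspace of $C(\Lambda)$.

For two barriers we can scale the pulse by any continuous function of $\lambda$. In both settings, therefore, $e^{\pm i\theta}$ is available with any continuous coefficient.

*Second harmonic.* Take $f=\mathcal Dh$ with $h$ smooth and compactly supported, so that $\int f\,dt=0$. Let $\chi$ be the linear response of $\sigma$ to a force in its own equation. To first order,

$$
y-\theta=-\epsilon\cos(\sigma_*+\gamma)\sin(\theta+\nu)\,h,\qquad
\sigma-\sigma_*=-\epsilon\sin(\sigma_*+\gamma)\cos(\theta+\nu)\,\chi*f,
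$$

where $\theta$ is the initial label. Substitute these in Eq. (SM6) and use $\int fh=-\beta_c\int\dot h^2$. The label changes by

$$
-\frac{\epsilon^2}2\sin2(\theta+\nu)\Big[\sin^2(\sigma_*+\gamma)\!\int\! f\,(\chi*f)+\cos^2(\sigma_*+\gamma)\,\beta_c\!\int\!\dot h^2\Big]+O(\epsilon^3).
$$

Composing the pulses with $\gamma=0$ and $\gamma=\pi/2$ replaces the square bracket by

$$
\mathcal A=\int f\,(\chi*f)+\beta_c\int\dot h^2 .
$$

The static response is $1/2\kappa$ for two barriers and $\tfrac12(1/\kappa+1/\cos x_*)$ for three. Both are positive. The frequency response is bounded and continuous, uniformly on $\Lambda$, so stretching $h$ in time makes $\mathcal A>0$ throughout $\Lambda$. Shifting $\nu$ by $\pi/2$ reverses the sign of the displacement. Thus $\mathcal Ae^{\pm2i\theta}$ belongs to the complexified algebra.

*All harmonics.* By Eq. (SM8), the modes $\pm1$ give the mode $0$ with any coefficient. Since $\mathcal A$ never vanishes, we then obtain the modes $\pm2$ with any coefficient, and all higher modes by induction. By Fourier approximation, every smooth field is available. Finally, the path $(1-t)\theta+tG_\lambda(\theta)$ is the flow of a time-dependent field, and hence a limit of products of available flows. ∎

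## SM 3. Nearly optimal steps for two barriers

### A. Choice of the return map

Fix $n$ with $1/(2n-1)\le\epsilon$, and define

$$
H_0(\theta)=\theta+\frac1{2n}\sin^{2n}(\theta/2).
$$

Choose $r>0$ so small that $H_0(\theta)-\theta>5r$ on the window $|\theta-\pi|\le2r$. Let $\mathcal N$ be a small $C^2$ neighborhood of $H_0$. For $h\in\mathcal N$, write $d(\theta)=h(\theta)-\theta$. We may assume that $h'\ge1/4$ and $d<1$ everywhere, and that $d>4r$ on the window.

Suppose $d>0$ everywhere, and let $\theta_i=h^i(\theta)$. The mean value theorem gives $d(\theta_{i+1})=h'(\xi_i)d(\theta_i)$ with $\xi_i\in(\theta_i,\theta_{i+1})$. These intervals are disjoint and $\ln h'$ is uniformly Lipschitz. So, as long as $\theta_k-\theta\le4\pi$,

$$
(h^k)'(\theta)=\frac{d(\theta_k)}{d(\theta)}\prod_{i<k}\frac{h'(\theta_i)}{h'(\xi_i)}\le\frac{C_0}{d(\theta)}, \tag{SM9}
$$

where $C_0$ depends only on $\mathcal N$.

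Set $D=\max(1,C_0/4r)$. Choose a circle diffeomorphism $B$ that is the identity outside the window and satisfies

$$
B(\theta)=\pi+\frac{\theta-\pi}{2D}\qquad\text{for }|\theta-\pi|\le r.
$$

For $\lambda$ in a small ball of $\mathbb R^{2n}$, define $H_\lambda$ by adding $\sum_{i<2n}\lambda_i\theta^i/i!$ to $H_0$ near $\theta=0$, with a smooth cutoff and periodic extension.

Use the Lemma to approximate $B\circ H_\lambda$ by a train. Complete the period with a wait of length $\tau$, and apply the bias $\delta=s/\tau$. During this wait $\theta$ advances by exactly $s$. Let $w$ denote the remaining state variables. As $\tau\to\infty$, the period map converges, with all derivatives in $(\theta,w,s)$, to

$$
(\theta,w)\mapsto\big(F_\lambda(\theta,w)+s,\ 0\big), \tag{SM10}
$$

where $F_\lambda(\cdot,0)$ is the map of the train.

We use the persistence theorem for attracting invariant graphs [21] in the following form. If $F_\lambda(\cdot,0)$ is a diffeomorphism, a map sufficiently $C^{k+1}$-close to (SM10) has an exponentially attracting invariant circle. This circle is a graph over $\theta$, is $C^k$-small in $(\theta,s)$, and depends continuously on $\lambda$.

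Let $g_{\lambda,s}$ be the actual period map restricted to this circle, and put $h_{\lambda,s}=B^{-1}\circ g_{\lambda,s}$. We can make $h_{\lambda,0}$ arbitrarily $C^{2n}$-close to $H_\lambda$, and $\partial_sg_{\lambda,s}$ arbitrarily close to $1$.

The derivatives of $h_{\lambda,0}(\theta)-\theta$ at $\theta=0$, of orders $0,\dots,2n-1$, equal $\lambda$ plus a uniformly small continuous error. By Brouwer's theorem they all vanish at some small $\lambda$. Fix this $\lambda$, and with it the waveform. The derivative of order $2n$ remains positive. Hence, for some small $s_0>0$ and all $0\le s\le s_0$, the maps $h_s$ lie in $\mathcal N$ and satisfy

$$
d_0(0)=0,\qquad c\le\partial_sh_s\le C,\qquad cs\le d_s(\theta)\le C(s+\theta^{2n})\quad(|\theta|\le\pi). \tag{SM11}
$$

Here and below, $c$ and $C$ denote positive constants independent of $q$ and $s$.

### B. Width of the steps

The function $h_s^q(\pi)$ increases with $s$. It is below $2\pi$ at $s=0$, and above $4\pi$ at $s=s_0$ when $q$ is large. Let $[s_-,s_+]$ be the interval on which $|h_s^q(\pi)-3\pi|\le r/2$.

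For such $s$, Eq. (SM9) shows that $h_s^q$ maps $I=\{|\theta-\pi|\le r/2D\}$ into $\{|\theta-3\pi|\le r\}$ with slope at most $D$. Points in a window jump by more than $4r$, so the intermediate iterates avoid both windows. Therefore $g_s^q=B\circ h_s^q$ on $I$. This map sends $I$ into $I+2\pi$ with slope at most $1/2$, which gives an exponentially stable $1/q$ solution throughout $[s_-,s_+]$.

The orbit of $\pi$ crosses $[2\pi,2\pi+s^{1/2n}]$ in at most $q$ iterations, covering at most $Cs$ of that interval in each. Hence $s^{1/2n}\le Cqs$, and $s_-\ge c\,q^{-2n/(2n-1)}$.

Equations (SM9) and (SM11) also give

$$
\partial_sh_s^q(\pi)=\sum_{i=1}^q(h_s^{q-i})'(\theta_i)\,\partial_sh_s(\theta_{i-1})\le\frac{Cq}s .
$$

Since $h_s^q(\pi)$ increases by $r$ across the interval,

$$
s_+-s_-\ge\frac{r\,s_-}{Cq}\ge c\,q^{-2-1/(2n-1)}. \tag{SM12}
$$

The width in $\delta$ is $(s_+-s_-)/\tau$, and $\tau$ is independent of $q$.

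For each of the finitely many remaining $q$, program instead the map $\theta+2\pi/q-\sin(q\theta)/2q$. Its attracting cycle persists on an open bias interval.

Repeating a waveform $p$ times within one period turns its $1/q$ step into a $p/q$ step. Reversing all signs in Eq. (1) gives negative $p$, and the undriven ring gives $p=0$. This proves Theorem 2. ∎

## SM 4. Wide steps for three barriers

For the upper bound, average the equation for $\varphi_1-(\varphi_2+\varphi_3)/2$. A locked solution has $\sum_jn_j=0$, so $|2\delta-3p\omega/2q|\le2$. Thus $W_3\le2$.

For the lower bound, let $A=\min\{1,\varepsilon\kappa,\varepsilon/\beta_c\}$. In Eq. (SM5), multiply the bias and all controls $c_j$ by $A$, and use $At$ as the time. This replaces $(\kappa,\beta_c)$ by $(\kappa/A,A\beta_c)$. It therefore suffices to cover $|2\delta|\le1-\eta$ when $\kappa\ge1/\varepsilon$ and $\beta_c\le\varepsilon$. We take $\varepsilon\le1/4$.

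### A. A conditional phase slip

Set $\gamma=\pi/2$ and $\nu=0$. We define the *gate* as the following three stages, each of duration $6\pi/\eta$:

1. $c_1=1$ and $f=1$.
2. $c_1=-1$ and $f=1$.
3. $c_1=e^{ia}$ and $f=0$, with $a$ decreasing linearly from $\pi$ to $0$.

By Eq. (SM6), the states $y=0$ and $y=\pi$ with $\dot y=0$ are invariant. We show that, starting from rest, barrier 1 slips once if $y=0$ and does not slip if $y=\pi$.

The quantity $(\mathcal D+3\kappa)S$ is bounded by $7/2$. If $12\kappa\beta_c\le1$, the Green function of this operator is nonnegative and has integral $1/3\kappa$. Otherwise its modulus is at most $(t/\beta_c)e^{-t/2\beta_c}$, which has integral $4\beta_c$. Hence $S=O(\varepsilon)$ at all times.

The variable $z=x_1-\sigma$ has $|\mathcal Dz|\le3$, so $|\dot z|\le3$. Put $X=\tfrac23(z+\beta_c\dot z)$. Then $x_1=X+O(\varepsilon)$ and $\sigma=-X/2+O(\varepsilon)$, and

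$$
\tfrac32\dot X=2\delta-\operatorname{Im}(c_1e^{iX})+f\cos(X/2)\cos y+O(\varepsilon). \tag{SM13}
$$

The error constants are absolute. Choose $\varepsilon$ so that the error in Eq. (SM13) is at most $\eta/2$ and the initial value $X=x_*+O(\varepsilon)$ lies in $(-\pi/2,\pi/2)$. We use the inequality

$$
\sin w+\cos(w/2)\ge1\qquad(0\le w\le\pi/2), \tag{SM14}
$$

which follows from concavity and the endpoint values.

Let $y=0$. In stage 1, Eq. (SM14) gives $\dot X\ge\eta/3$ on $[-\pi/2,0]$, while $\dot X<0$ at $2\pi$. The stage therefore ends with $X\in[0,2\pi]$.

In stage 2, it gives $\dot X\ge\eta/3$ on $[0,\pi/2]$ and $\dot X\le-\eta/3$ on $[3\pi/2,2\pi]$. The stage ends with $X\in[\pi/2,3\pi/2]$. For $y=\pi$, the reflection $(X,\delta)\to(-X,-\delta)$ shows that stage 2 ends with $X\in[-3\pi/2,-\pi/2]$.

In stage 3,

$$
\tfrac32\frac d{dt}(X+a)=2\delta-\sin(X+a)-\frac\eta4+O(\varepsilon).
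$$

Each interval $|X+a-2\pi l|\le\pi/2$, with $l$ an integer, is forward invariant. The gate thus ends with $|X-2\pi|\le\pi/2$ for $y=0$, and with $|X|\le\pi/2$ for $y=\pi$.

These intervals remain invariant during the following wait. The energy

$$
\tfrac12\beta_c(\dot x_1^2+2\dot\sigma^2)+\tfrac12\kappa S^2-\cos x_1-\delta x_1+2\delta\sigma
$$

then decreases at rate $\dot x_1^2+2\dot\sigma^2$, so the bounded motion converges to an equilibrium. For small $\varepsilon$, each interval contains only the stable equilibrium. The final values of $(x_1,\sigma)$ are therefore $(x_*+2\pi,\sigma_*-\pi)$ for $y=0$ and $(x_*,\sigma_*)$ for $y=\pi$.

By stability and compactness, the same outcomes hold for labels $\theta$ in neighborhoods of $0$ and $\pi$ that do not depend on $\delta$. All conditions imposed on $\varepsilon$ involve only $\eta$.

### B. Preservation of the stored phase

A small deviation $\xi$ from $y=0$ or $y=\pi$ obeys $\mathcal D\xi=-k(t)\xi$ with $|k|\le1$. For $\beta_c=0$ it keeps its sign. For $\beta_c>0$, set $\hat\xi=\xi+2\beta_c\dot\xi$, as in Ref. [22]. Then

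$$
2\beta_c\dot\xi=\hat\xi-\xi,\qquad 2\beta_c\dot{\hat\xi}=(1-4\beta_ck)\xi-\hat\xi .
$$

Since $4\beta_c\le1$, both variables stay positive if they start positive. So does the deviation of $\theta$, which equals $(\xi+\hat\xi)/2$. The gate therefore acts on $\theta$ with positive slope near $0$ and near $\pi$.

Equation (SM5) is invariant under $x_j\to x_j+2\pi n_j$ with $\sum_jn_j=0$. The slipped state $(x_*+2\pi,\sigma_*-\pi,y)$ is the rest state with label $y+\pi$, translated by $2\pi(1,-1,0)$. In terms of labels, the gate sends points just below $0$ to points just below $\pi$, with one slip. It sends points just above $\pi$ to points just above $\pi$, with no slip.

### C. Counting modulo $q$

First let $0\le p<q$. Within the neighborhoods found above, choose labels

$$
\theta_1<\dots<\theta_p<0,\qquad \pi<\theta_{p+1}<\dots<\theta_q,
$$

and set $\theta_{q+1}=\theta_1+2\pi$. Their images under the gate are continuous in $\delta$ and satisfy

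$$
\theta'_1<\dots<\theta'_p<\pi<\theta'_{p+1}<\dots<\theta'_q .
$$

The lists $(\theta'_k)$ and $(\theta_{k+1})$ are both increasing and span less than $2\pi$. Monotone interpolation therefore gives a continuous family of circle diffeomorphisms with

$$
G_\delta\big(\theta'_k(\delta)\big)=\theta_{k+1},\qquad k=1,\dots,q. \tag{SM15}
$$

Choose the slopes at these points so small that their products with the slopes of the gate are at most $1/2$. By the Lemma, one train, independent of $\delta$, approximates this whole family.

One drive period consists of the gate, a wait, this train and another wait. In the limit of exact approximation and infinite waits, the period map sends the rest state $\theta_k$ to the rest state $\theta_{k+1}$, up to the translations above. Its derivative has rank one, so the resulting $q$-cycle has a single nonzero multiplier, which is at most $2^{-q}$. Barrier 1 slips exactly $p$ times around the cycle.

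Now take the train accurate, the waits long, and the modulation of SM 2 A fast, in that order. The actual period map is then $C^1$-close to this limit near the $q$ rest states, uniformly for $|2\delta|\le1-\eta$. By the implicit function theorem, the cycle persists and is exponentially stable on that entire interval. It obeys Eq. (2) with $n_1=p$.

For any other numerator, apply the construction to its residue modulo $q$. Then extend stage 3 by full turns of $a$ at the same speed, in the required direction. Each turn adds one forward or backward slip per period and shifts all labels by $\pi$, which $G_\delta$ absorbs. This proves Theorem 3. ∎
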